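\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\cyc}{\mathfrak c}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\prin}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Cycle map for semi-log-canonical surfaces]{Cycle map on Hilbert schemes of semi-log-canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ran proved that, for a family of nodal curves, the relative Hilbert scheme is the blow-up of the relative symmetric product along the discriminant. We extend this to families of surfaces with semi-log-canonical complete intersection singularities. Here the Hilbert scheme can have extra components, and the blow-up is the principal one. We also give the equations of the discriminant, show that the ordinary and symbolic powers of its ideal agree, and deduce that the blow-up is flat with reduced fibres.
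\end{abstract}
\maketitle

\section*{Introduction}
Consider a flat family of complex varieties
\[\pi:X\to B\]
whose general fibre is smooth. Configurations of $m$ points in the fibres have two standard parameter spaces, the relative Hilbert scheme $X^{[m]}_B$ and the relative symmetric product $X^{(m)}_B$. The \emph{cycle map} $\cyc_m$ sends the first to the second. Ran \cite{R1,R2} proved that when the fibres are nodal curves, $\cyc_m$ is the blow-up of the \emph{discriminant} $D^m$, the reduced locus of cycles with a repeated point. Nodes are the semi-log-canonical (slc) singularities of dimension one, and they are local complete intersections (lci). This paper treats fibres of dimension two with the same two properties.

For surfaces one adjustment is forced. Already for the fibre square of a family of nodal curves, $X^{[8]}_B$ has a component lying in a single fibre. We therefore work with the \emph{principal component}, the closure of the locus of distinct points. Our main result, proved in \S1, is that this is the blow-up of $D^m$. The proof gives the equations of $D^m$ and shows that the subschemes defined by all powers of its ideal are flat over $B$. So the blow-up is a flat degeneration of the Hilbert schemes of the smooth fibres, even when $X^{[m]}_B$ is not. In \S2 we compute its canonical bundle, give a criterion for smoothability, and show by examples that neither lci nor slc can simply be omitted.

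For a smooth surface, the blow-up description and the statement about powers are due to Haiman \cite{H1,H2}. Agostini and Park \cite{AP} obtain the blow-up description for three points on any smooth variety. For an arbitrary family, Ekedahl and Skjelnes \cite{ES} show that the principal component is the blow-up of their \emph{ideal of norms}; see also \cite{RS}. We use their theorem. The ideal of norms is not in general the ideal of $D^m$, and its blow-up need not commute with base change; these are the points to be settled here. Zheng \cite{Z} and Craw and Yamagishi \cite{CY} study Hilbert schemes of a single surface with rational double points, and Nagai \cite{N} studies symmetric products of semistable degenerations without triple points.

Two devices in the proof are borrowed. The leading-coefficient argument of Proposition \ref{surface} is adapted from Cavey's work on smooth toric surfaces \cite{C}. Lemma \ref{forms} is a deletion--contraction argument of the kind familiar in zonotopal algebra \cite{HR}.

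\section{The cycle map as blow-up in relative dimension two}
We work over $\C$. Let $\pi:X\to B$ be a flat quasi-projective morphism of schemes of finite type, subject to the following
\begin{center}
\emph{Hypothesis: the fibres $X_b$ are lci and slc, of pure dimension $1$ or $2$.}
\end{center}
For curves this means nodal. For surfaces the singularities allowed are, up to analytic isomorphism, the following (see \cite[\S4]{KSB} for the classification and \cite{Sa,K,St} for the equations):
\begin{enumerate}
\item[(a)] rational double points, $xy=0$, and the pinch point $z^2=xy^2$;
\item[(b)] $xyz+x^p+y^q+z^r=0$, with $1/p+1/q+1/r<1$;
\item[(c)] $xy=v^p+w^q,\ vw=x^r+y^s$, with $p,q,r,s$ not all equal to $2$;
\item[(d)] simple elliptic singularities of degree at most $4$.
\end{enumerate}
In (b) and (c) the exponents lie in $\{2,3,\dots,\infty\}$, and a term with exponent $\infty$ is omitted.

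Let $X\prin m_B\subset X^{[m]}_B$ be the principal component, that is, the schematic closure of the open set of reduced subschemes. To write equations for $D^m$, suppose first that $X=\Spec R$ and $B$ are affine. Put
\[[u_1,\dots,u_m]=\det\bigl(u_j(p_i)\bigr)\in R^{\otimes m},\qquad u_j\in R,\]
where the tensor product is over $\OO_B$ and $p_i$ is the $i$th point. These determinants span the module $A$ of alternating tensors. Let $A^d$ be the span of the products of $d$ of them. Then $A^2$ is an ideal in the ring of symmetric tensors. For general $X/B$ these ideals glue to the ideal of norms $\N$ on $X^{(m)}_B$, whose zero set is $D^m$. The quotients $\OO/\N^k$ commute with base change.

\begin{thm*}[Ekedahl--Skjelnes \cite{ES}]
For any flat quasi-projective family, $\cyc_m:X\prin m_B\to X^{(m)}_B$ is the blow-up of $\N$.
\end{thm*}

\begin{mainthm}
Assume the Hypothesis. Suppose that $B$ is integral, the general fibre is smooth, and $m\ge2$.
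\begin{enumerate}
\item[(i)] The ideal $\I_{D^m}$ of the reduced discriminant equals $\N$, and
\[\cyc_m:X\prin m_B\to X^{(m)}_B\]
is the blow-up of $D^m$.
\item[(ii)] For every $k\geq1$, the sheaf $\OO/\I_{D^m}^k$ is flat over $B$ and has no embedded components. Thus the ordinary and symbolic powers of $\I_{D^m}$ agree.
\item[(iii)] $X\prin m_B$ is flat over $B$ and commutes with base change. Its fibres are the reduced schemes $X_b\prin m$. It is normal if $B$ is normal.
\end{enumerate}
\end{mainthm}

\begin{rem}
For nodal curves $X^{[m]}_B$ is flat over $B$, hence equal to $X\prin m_B$, so (i) recovers Ran's theorem. The proof also applies to some fibres that are far from slc, such as $z^2=x^3+y^n$ for every $n$.
\end{rem}

The proof has three stages.

\noindent$\diamond$ For a smoothing of the cusp, we prove a flatness statement for products of ideals of determinants. This is a count of sections on a cuspidal cubic.

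\noindent$\diamond$ From this we deduce that $\OO/\N^k$ is flat for one smoothing of the product of a node and a cusp.

\noindent$\diamond$ We show that flatness passes from one smoothing to all deformations, and from a singularity to those which specialize to it. All of (a)--(d) are reached in this way.

\subsection*{The cusp}
We start with some linear algebra.

\begin{lem}\label{forms}
Let $\Lambda=(\ell_1,\dots,\ell_n)$ be a list of linear forms on a complex vector space $V$ that spans $V^*$. Let $b(\Lambda)$ be the number of sublists that are bases of $V^*$. Let $T(\Lambda)$ be the span of the polynomials
\[\prod_{e=1}^n(\ell_e+\gamma_e),\qquad\text{where }\gamma\in\C^n,\quad \sum_e\gamma_e\ell_e=0.\]
Then $\dim T(\Lambda)\ge b(\Lambda)$.
\end{lem}

\begin{proof}
We use induction on $n$. Deleting a zero form changes neither side. If $\Lambda$ is a basis, both sides are $1$. Otherwise we may assume that $\ell_n$ is nonzero and is a combination of the other forms. Let $\Lambda'=(\ell_1,\dots,\ell_{n-1})$, and let $\Lambda''$ be the restriction of $\Lambda'$ to $H=\ker\ell_n$. Then $b(\Lambda)=b(\Lambda')+b(\Lambda'')$.

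Consider the restriction map $T(\Lambda)\to\C[H]$. Taking $\gamma_n=0$ shows that its kernel contains $\ell_nT(\Lambda')$. Its image is spanned by the polynomials $\gamma_n\prod_{e<n}(\ell_e|_H+\gamma_e)$. Forgetting $\gamma_n$ identifies the linear relations of $\Lambda$ with those of $\Lambda''$, and the relations with $\gamma_n\ne0$ are dense. Hence the image is $T(\Lambda'')$, and $\dim T(\Lambda)\ge\dim T(\Lambda')+\dim T(\Lambda'')$.
\end{proof}

Let $S=\Spec\C[t]$, and let $C\to S$ be the family of projective cubics
\[v^2=w^3+t,\]
with its section $o$ at infinity. For nonempty $W\subset\{1,\dots,m\}$, let $\J_W$ be the ideal sheaf on $C^m_S$ generated by the determinants $\det(u_j(p_i))_{i\in W}$. Here the $u_j$ are $|W|$ functions on an affine open set containing the points $p_i$. Over $t\ne0$, Vandermonde determinants show that $\J_W$ is the ideal of the sum of the diagonals $\Delta_{ij}$ with $i<j$ in $W$.

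\begin{prop}\label{cusp}
Let $(W_c)$ be a finite list of intervals in $\{1,\dots,m\}$, repetitions allowed, and let $\J=\prod_c\J_{W_c}$. Then $\OO_{C^m_S}/\J$ is flat over $S$.
\end{prop}

\begin{proof}
Only $t=0$ is in question. Let $\J_t$ be the ideal generated by $\J$ on $C_t^m$, and let $L=\OO(No)^{\boxtimes m}$ with $N\gg0$. If $\OO/\J$ had $t$-torsion, its Hilbert polynomial at $t=0$ would exceed the general one. So it suffices to prove
\begin{equation}\label{ineq}
h^0(C_0^m,\J_0\otimes L)\ge h^0(C_t^m,\J_t\otimes L),\qquad t\ne0.
\end{equation}

Take variables $\zeta_1,\dots,\zeta_m$ and set
\[\ell_c=\sum_{i\in W_c}\zeta_i,\qquad N_i=N-\sum_{c:\,i\in W_c}|W_c|.\]
Let $\Lambda$ be the list consisting of the $\ell_c$ and of $N_i$ copies of each $\zeta_i$.

For $t\ne0$, the sheaf $\J_t\otimes L$ is an ample line bundle on the abelian variety $C_t^m$. Its numerical class corresponds to the quadratic form
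\[N\sum_i\zeta_i^2-\sum_c\ \sum_{i<j\text{ in }W_c}(\zeta_i-\zeta_j)^2=\sum_iN_i\zeta_i^2+\sum_c\ell_c^2=\sum_{\ell\in\Lambda}\ell^2.\]
By Riemann--Roch, $h^0$ is the determinant of this form. By Cauchy--Binet, it is the sum of the squares of the maximal minors of the coefficient matrix of $\Lambda$. Each row of that matrix is the indicator vector of an interval, so all its minors are $0$ or $\pm1$. Thus the right side of \eqref{ineq} is $b(\Lambda)$.

Now parametrize $C_0$ by $w=\zeta^{-2}$, $v=\zeta^{-3}$, so that $o$ is $\zeta=0$ and the cusp is $\zeta=\infty$. For $n\ge1$ and $\gamma\in\C$, let $L_{n,\gamma}\subset\C(\zeta)$ be the invertible sheaf generated by $1$ on the smooth locus and by $\zeta^n+\gamma\zeta^{n-1}$ at the cusp. Then
\[L_{n,\gamma}L_{n',\gamma'}=L_{n+n',\gamma+\gamma'},\qquad L_{N,0}\cong\OO(No).\]
The sections of $L_{n,\gamma}$ have the basis $1,\zeta,\dots,\zeta^{n-2},\zeta^n+\gamma\zeta^{n-1}$, whose determinant at $n$ points is
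\[(\zeta_1+\dots+\zeta_n+\gamma)\prod_{i<j}(\zeta_j-\zeta_i).\]
A line bundle is trivial near any finite set. So this determinant, taken at the points indexed by a set $W$ of size $n$, lies locally in the ideal generated by $\J_W$.

Put $\Phi=\prod_c\prod_{i<j\text{ in }W_c}(\zeta_j-\zeta_i)$. For any constants $\gamma_c,\gamma_{ik}$, it follows that
\[\Phi\cdot\prod_c(\ell_c+\gamma_c)\prod_{i=1}^m\prod_{k=1}^{N_i}(\zeta_i+\gamma_{ik})\]
is a section of $\J_0\otimes(L_{N,\beta_1}\boxtimes\dots\boxtimes L_{N,\beta_m})$, where
\[\beta_i=\sum_{c:\,i\in W_c}\gamma_c+\sum_k\gamma_{ik}.\]
All the $\beta_i$ vanish exactly when $\gamma$ is a linear relation of $\Lambda$. Hence $H^0(\J_0\otimes L)$ contains $\Phi\cdot T(\Lambda)$, and Lemma \ref{forms} gives \eqref{ineq}.
\end{proof}

\subsection*{The product of a node and a cusp}
Put
\[O=\C[t,v,w]/(v^2-w^3-t),\qquad R=O[x,y]/(xy-t).\]
Then $\Spec R\to S$ is a smoothing of the surface $xy=v^2-w^3=0$. Tensor powers are taken over $\C[t]$.

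\begin{prop}\label{surface}
Let $d\ge1$. Suppose that $F\in R^{\otimes m}$ transforms under $\Sg_m$ by $\sgn^d$, and that over $\C(t)$ it vanishes to order at least $d$ along each diagonal. Then $F\in A^d$. Consequently $R^{\otimes m}/A^d$ is flat over $S$.
\end{prop}

\begin{proof}
Every element of $A^d$ satisfies the two conditions, and they are unaffected by division by a nonzero polynomial in $t$. So the first assertion implies the second.

The $O$-module $R$ has the basis $\epsilon_n$, $n\in\Z$, where $\epsilon_n=x^n$ for $n\ge0$ and $\epsilon_n=y^{-n}$ for $n\le0$. The product $\epsilon_n\epsilon_{n'}$ is a power of $t$ times $\epsilon_{n+n'}$, and equals $\epsilon_{n+n'}$ if $nn'\ge0$. Write
\[F=\sum_{a\in\Z^m}f_a\,\epsilon_{a_1}\otimes\dots\otimes\epsilon_{a_m},\qquad f_a\in O^{\otimes m}.\]
Choose an exponent $a$ with $f_a\ne0$ and with $|a|^2=\sum a_i^2$ maximal. By symmetry we may assume $a_1\le\dots\le a_m$. We shall construct an element of $A^d$ with the same coefficient at $a$, whose other exponents are permutations of $a$ or have smaller norm. Subtracting it removes the whole orbit of $a$ from $F$. Induction on the maximal norm, and on the number of exponents of that norm, then finishes the proof.

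\smallskip\noindent\emph{Step 1: vanishing of $f_a$.}
Work over $\C(t)$, where $\epsilon_n$ is a scalar multiple of $x^n$. Let $i<j$ and suppose that $\delta=a_j-a_i<d$. The ideal of the diagonal $p_i=p_j$ is $(\mathfrak d,\xi-1)$, where $\xi=x_j/x_i$ and $\mathfrak d$ is the ideal of $\Delta_{ij}$ in $O^{\otimes m}$. This ideal is homogeneous in each $x_k$ with $k\ne i,j$, and in $x_i,x_j$ jointly. So the homogeneous component of $F$ containing the term $a$ lies in $(\mathfrak d,\xi-1)^d$.

By maximality of $|a|$, the exponents of this component lie on the segment joining $a$ to its image under the transposition $(ij)$. The component is therefore a monomial times a polynomial of degree $\delta$ in $\xi$, with leading coefficient $f_a$. Expanding in powers of $\xi-1$ gives $f_a\in\mathfrak d^{\,d-\delta}$.

\smallskip\noindent\emph{Step 2: $f_a$ is a sum of products of determinants.}
For $c\in\Z$ put
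\[B_c=\{i:a_i=c\},\qquad W_c=B_c\cup\dots\cup B_{c+d-1}.\]
Each $W_c$ is an interval; we ignore the empty ones. Two indices $i,j$ lie together in exactly $\max(d-|a_i-a_j|,0)$ of these intervals. By Step 1, $f_a$ lies in $\J=\prod_c\J_{W_c}$ over $\C(t)$. By Proposition \ref{cusp}, it lies in $\J$ itself. Thus $f_a$ is a sum of terms $h\prod_cg_c$, where $h\in O^{\otimes m}$ and $g_c$ is a determinant of $|W_c|$ elements of $O$ at the points indexed by $W_c$.

Let $\Sigma=\prod_c\Sg(B_c)$. Both $f_a$ and $\prod_cg_c$ transform under $\Sigma$ by $\sgn^d$, the latter because each $B_c$ lies in $d$ of the intervals. After averaging, we may assume that each $h$ is $\Sigma$-invariant. In characteristic zero the $\Sigma$-invariants are generated by the sums $\sum_{i\in B_c}u(p_i)$ with $u\in O$. By descending induction on $c$, these are linear combinations of the sums $\sum_{i\in W_c}u(p_i)$. Multiplying $g_c$ by such a sum over $W_c$ gives a tensor alternating in $W_c$, hence a sum of determinants. So the factors $h$ can be absorbed, and $f_a$ is a sum of products $\prod_cg_c$.

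\smallskip\noindent\emph{Step 3: lifting a product.}
Fix one product $\prod_cg_c$. For $0\le r<d$ define a nondecreasing vector $a^r$ by
\[a^r_i=\lfloor(a_i+r)/d\rfloor.\]
Then $\sum_ra^r=a$ and $\{i:a^r_i=n\}=W_{dn-r}$. For fixed $i$ the integers $a_i^r$ differ by at most one, so $\prod_r\epsilon_{a^r_i}=\epsilon_{a_i}$.

Let $P_r\in A$ be the determinant of the $m$ functions $u\epsilon_n$, where $n\in\Z$ and $u$ runs through the functions defining $g_{dn-r}$. By Laplace expansion, the exponents of $P_r$ are permutations of $a^r$, and its coefficient at $a^r$ is $\pm\prod_ng_{dn-r}$.

The exponents of $P_0\cdots P_{d-1}$ have the form $\sum_r\sigma_ra^r$ with $\sigma_r\in\Sg_m$. The rearrangement inequality gives
\[\Bigl|\sum_r\sigma_ra^r\Bigr|^2=\sum_{r,s}\langle\sigma_ra^r,\sigma_sa^s\rangle\le\sum_{r,s}\langle a^r,a^s\rangle=|a|^2.\]
If equality holds, no two of the vectors $\sigma_ra^r$ order a pair of indices in strictly opposite ways. A permutation making their sum nondecreasing then makes each of them nondecreasing. So the sum is a permutation of $a$, and it equals $a$ only when $\sigma_ra^r=a^r$ for all $r$. The coefficient of $P_0\cdots P_{d-1}$ at $a$ is therefore $\pm\prod_cg_c$. Summing over the products found in Step 2, with the appropriate signs, gives the required element of $A^d$.
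\end{proof}

\subsection*{Other families and other singularities}
From now on we work with analytic germs. The germ of $X^{(m)}_B$ at the cycle $mp$, together with $\N$, depends only on the germ of $X/B$ at $p$. Call a complete intersection germ $(Y,p)$ \emph{good} if, for every flat deformation of it and all $m,k$, the sheaf $\OO/\N^k$ is flat over the base at $mp$. Smooth germs are good, since their deformations are trivial.

\begin{lem}\label{one}
Let $(Y,p)$ be a complete intersection germ, and fix $m,k$. If $\OO/\N^k$ is flat at $mp$ for one smoothing of $Y$ over a disc, then it is flat at $mp$ for every flat deformation of $Y$.
\end{lem}

\begin{proof}
Let $f$ be a regular sequence defining $Y$, and write the smoothing as $f+tg=0$. Any other deformation, over a germ contained in $\C^r$ with coordinates $s$, can be written as $f+h=0$, where $h$ is holomorphic over a neighbourhood of $0$ in $\C^r$ and vanishes for $s=0$. It is a base change of the flat family
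\[f+tg+h=0\]
over $\C^{r+1}$, so it suffices to treat this family.

Let $M=\OO/\N^k$ and $M_0=M/(s)M$. By assumption $M_0$ is flat over the $t$-disc at $mp$. Consider the natural surjections
\[\mu_j:\Sym^j(\C^r)\otimes_\C M_0\longrightarrow(s)^jM/(s)^{j+1}M.\]
At points with $s=0$ and $t\neq0$ the family is smooth, hence locally trivial. There $M$ is flat and $\mu_j$ is bijective. So the stalk of $\ker\mu_j$ at $mp$ is killed by a power of $t$. It is then zero, because $M_0$ has no $t$-torsion at $mp$. The local criterion \cite[Theorem 22.3]{M} now shows that $M$ is flat at $mp$.
\end{proof}

By Proposition \ref{surface} with $d=2k$, the germ $xy=v^2-w^3=0$ is good. So is the cusp: apply Proposition \ref{cusp} to $2k$ copies of $\{1,\dots,m\}$ and take $\Sg_m$-invariants.

\begin{lem}\label{gen}
Let $f_\tau$ be a system of polynomials on $\C^n$, vanishing at $0$ and depending polynomially on $\tau$. Suppose that $f_0$ is a regular sequence at $0$ defining a good germ, and that for all small $\tau\ne0$ the germ of $f_\tau=0$ at $0$ is isomorphic to $Y$. Then $Y$ is good.
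\end{lem}

\begin{proof}
Fix $m,k$. The equations $f_\tau=\lambda$, with $\lambda$ a vector of constants, define a flat deformation of $f_0=0$ with parameters $(\tau,\lambda)$. For this family $\OO/\N^k$ is flat at the $m$-fold origin over $(0,0)$. Flatness is an open condition, so the same holds over $(\tau,0)$ for some small $\tau\ne0$. Fix this $\tau$ and restrict $\lambda$ to a general line through $0$. By generic smoothness of the map $f_\tau$, this gives a smoothing of $Y$, and Lemma \ref{one} applies.
\end{proof}

\begin{prop}\label{list}
The node and all the surface singularities {\rm(a)--(d)} are good.
\end{prop}

\begin{proof}
For the node, apply Lemma \ref{gen} to $v^2-w^3-\tau w^2$. For surfaces, apply it to the rows of the following table in order. In each row, $f_0$ defines a germ already known to be good.
\[
\begin{array}{l|l}
f_\tau&\text{germ for }\tau\ne0\\ \hline
(xy,\ v^2-w^3-\tau w^2)&xy=vw=0\\
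(xy-\tau w,\ v^2-w^3)&v^2=x^3y^3\\
(xy,\ v^2-w^3-\tau y)&x(v^2-w^3)=0\\
(xy-\tau v,\ vw)&xyz=0\\
xyz+\tau g,\quad g\text{ an equation in (a)}&\text{(a)}\\
xyz+\tau(x^p+y^q+z^r)&\text{(b)}\\
\bigl(xy-\tau(v^p+w^q),\ vw-\tau(x^r+y^s)\bigr)&\text{(c)}\\
v^2-x^3y^3-\tau(x^3+\alpha xy^4+\beta y^6)&\text{(d), degree }1\\
v^2-x^3y^3-\tau y(x^3+\alpha xy^2+\beta y^3)&\text{(d), degree }2\\
x(v^2-w^3)-\tau(w^3+\alpha x^2w+\beta x^3)&\text{(d), degree }3
\end{array}
\]
The first four identifications are immediate. For a rational double point, take $g$ in its standard weighted homogeneous form. Then $xyz$ has higher weight than $g$, and adding it does not change the singularity. For $g=xy$ the claim is clear, and for $g=z^2-xy^2$ it follows by completing the square. In (b) and (c) one removes $\tau$ by rescaling the variables. This is possible because $1/p+1/q+1/r\ne1$, respectively $(1/p+1/q)(1/r+1/s)\ne1$.

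In the last three rows $4\alpha^3+27\beta^2\ne0$, and the terms $x^3y^3$ and $xw^3$ have higher weight than the others. They affect neither the exceptional elliptic curve nor its self-intersection. These two data determine a simple elliptic singularity \cite{Sa}, and they do not depend on $\tau$.

There remains the cone over an elliptic quartic $E\subset\PP^3$. Choose a plane $w=0$ cutting out $2P+2Q$ on $E$, with $P\ne Q$. Since $E$ has no trisecant lines, we can choose coordinates in this plane so that $x=0$ and $y=0$ are the tangents at $P$ and $Q$, and $v=0$ is the chord $PQ$. Then $E$ is defined by quadrics $q_1,q_2$ that restrict to $xy,v^2$ on the plane. The system
\[f_\tau=\bigl(q_1(x,y,v,\tau w),\ q_2(x,y,v,\tau w)-w^3\bigr)\]
has $f_0=(xy,v^2-w^3)$. For $\tau\ne0$ it defines a simple elliptic singularity of degree $4$ with exceptional curve $E$, as required.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
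Near a cycle $\sum m_ip_i$, the space $X^{(m)}_B$ is the fibre product over $B$ of neighbourhoods of the cycles $m_ip_i$ in $X^{(m_i)}_B$. By Laplace expansion, $\N$ is the product of the corresponding ideals $\N_i$. By Proposition \ref{list}, each $\N_i^k\subset\OO$ is an inclusion of $B$-flat sheaves with $B$-flat cokernel. The same is then true of the external tensor product of these inclusions. Hence $\OO/\N^k$ is flat over $B$.

All associated points of $\OO/\N^k$ therefore lie over the generic point of $B$. To see that $\OO/\N^k$ has no embedded components, and is reduced for $k=1$, we may thus assume that $B$ and $\pi$ are smooth. By local triviality we may even take $B$ to be a point. Then $\N^k$ consists of the symmetric functions vanishing to order $2k$ along the diagonals. For curves this is elementary. For surfaces it follows from \cite[Corollary 3.8.3]{H2}, or from the proof of Proposition \ref{surface} with $t=1$. So there are no embedded components. A symmetric function that vanishes on a diagonal vanishes there to order two, so $\N$ is radical. This proves $\N=\I_{D^m}$ and (ii). The rest of (i) follows from the theorem of Ekedahl and Skjelnes.

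Since all $\OO/\N^k$ are flat, the Rees algebra $\bigoplus_k\N^k$ is flat over $B$ and commutes with base change. So does its Proj, which is $X\prin m_B$. Each fibre is a blow-up of the reduced scheme $X_b^{(m)}$, hence is reduced. The general fibre is the Hilbert scheme of a smooth curve or surface, hence is smooth. If $B$ is normal, Serre's criterion now shows that $X\prin m_B$ is normal.
\end{proof}

\begin{rem}
The proof used only that the fibres are reduced and that all their germs are good. Lemma \ref{gen}, applied to $z^2-x^3y^3-\tau(x^3+y^n)$, gives the example $z^2=x^3+y^n$ mentioned above.
\end{rem}

\section{Applications}
\subsection*{Canonical bundle}
For nodal curves, Ran showed that the canonical bundle is positive on the curves contracted by $\cyc_m$. For surfaces the cycle map is crepant. Write $\omega^{(m)}$ for the line bundle on $X^{(m)}_B$ to which $\omega_{X/B}^{\boxtimes m}$ descends.

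\begin{cor}
In the Main Theorem, let the fibres be surfaces and let $B$ be a smooth curve. Then $G=X\prin m_B$ satisfies $\omega_{G/B}=\cyc_m^*\omega^{(m)}$. It has canonical Gorenstein singularities, and its fibres are slc.
\end{cor}

\begin{proof}
By (iii), $G$ is normal, and the subschemes meeting the singular locus of $\pi$ form a nowhere dense subset of finitely many fibres. This subset has codimension at least two. Away from it, the formula is the usual one for smooth surfaces.

Products of slc varieties are slc \cite{O}, so $(X^m_B,X_b^m)$ is log canonical by inversion of adjunction \cite{Kw}. The quotient map to $X^{(m)}_B$ is \'etale in codimension one and $\cyc_m$ is crepant. Hence $(G,G_b)$ is log canonical for every $b$. Since $G$ is smooth outside finitely many of the Cartier divisors $G_b$, it is canonical. It is therefore Cohen--Macaulay, and so Gorenstein. The fibres are slc by adjunction.
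\end{proof}

\subsection*{Smoothability}
On a singular variety, a finite subscheme may be smoothable as an abstract scheme without being a limit of distinct points of the variety. This does not happen on our surfaces.

\begin{cor}\label{smoothable}
Let $Y$ be a quasi-projective surface that is lci and slc, or more generally good, at the points of a subscheme $Z$ of length $m$. If $Z$ is abstractly smoothable, then it is a limit of reduced subschemes of $Y$.
\end{cor}

\begin{proof}
We may assume that $Y\subset\mathbb A^n$ is cut out near $Z$ by $n-2$ polynomials. Let $\mathcal Z\to T$ be a smoothing of $Z$ over a smooth affine curve. After shrinking $T$, lifts of the coordinates embed $\mathcal Z$ in $\mathbb A^n\times T$. By flatness, the equations of $Y$ lift to elements of the ideal of $\mathcal Z$. Near $Z$ these define a flat deformation $X\to T$ of $Y$ containing $\mathcal Z$, so $Z\in X\prin m_T$. As in the proof of the Main Theorem, all $\OO/\N^k$ are flat at the cycle of $Z$. Over this cycle the special fibre of $X\prin m_T$ therefore agrees with $Y\prin m$.
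\end{proof}

\subsection*{Example: $m=8$}
The principal component cannot be replaced by the whole Hilbert scheme. Take the family $xy=vw=t$, which satisfies the Hypothesis. Its special fibre contains the subscheme of length $8$ with ideal
\[(x^2,\ xy,\ y^2,\ v^2,\ vw,\ w^2,\ xw+yv).\]
This scheme is not smoothable \cite[\S5]{CEVV}. So $X^{[8]}_B$ is reducible and is not flat over $B$, whereas the blow-up of $D^8$ is normal and flat.

\subsection*{Example: $m=2$}
Neither half of the Hypothesis can simply be omitted. First let $Y$ be a reduced lci surface with a point $p$ of embedding dimension at least $5$. The subschemes of length two supported at $p$ form a projective space of dimension at least $4$. They are abstractly smoothable. They cannot all lie in $Y\prin2$, whose boundary has dimension at most $3$. By Corollary \ref{smoothable}, the germ $(Y,p)$ is not good. By Lemma \ref{one}, no smoothing of it satisfies (ii) for all $m$.

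Next let $X$ be the affine cone over a quintic del Pezzo surface $V\subset\PP^5$, and let $\pi=t$ be a general linear form. The special fibre is the cone over an elliptic quintic $E$. It is Gorenstein and slc, but not lci. By Severi's theorem the chords of $V$ fill $\PP^5$, while those of $E$ fill only a threefold. So a general point of the hyperplane $t=0$ has the form $[p-q]$ with $p,q\in X_1$. As $\varepsilon\to0$, the pair $\{\varepsilon p,\varepsilon q\}$ tends to the subscheme of length two at the vertex with direction $p-q$. Thus the special fibre of $X\prin2_B$ has a component $\PP^4$ over the vertex, and (iii) fails.

\subsection*{Example: $m=3$}
Without the lci condition, even the equality $\I_{D^m}=\N$ can fail. Let $X$ be the variety of $3\times3$ matrices of rank at most one whose three diagonal entries all equal $t$. Its general fibre is a two-dimensional torus. Its special fibre is the cone over a hexagon of lines, which is Gorenstein and slc. The function $\det(p_1+p_2+p_3)$ is nonzero, symmetric and homogeneous of degree $3$, and it vanishes on $D^3$. But every nonzero alternating function of three points has degree at least $2$, so $\N$ begins in degree at least $4$.

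\subsection*{Further questions}
We do not know the answers to the following.

$\bullet$ Which complete intersection surface singularities are good? In particular, are all double points good, and all cones over smooth plane quartics? A natural first step would be to extend Proposition \ref{cusp} to the curves $v^2=w^n$.

$\bullet$ Is $\N$ radical on the symmetric products of every singular lci slc surface? This would remove the assumption on the general fibre from (i).

\end{document}
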